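\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremB}{Theorem (Bauernschubert 2013)}
\newtheorem*{theoremZ}{Theorem (Zerner 2018)}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{assumptionletter}{Assumption}
\renewcommand{\theassumptionletter}{\Alph{assumptionletter}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bF}{\overline{F}}
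\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Classification of RWRE with cookies of maximal strength]{A complete classification of random walks in a random environment with cookies of maximal strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random walk in an i.i.d.\ random environment on $\Z$, together with an independent i.i.d.\ number of cookies per site, each of which forces one step to the right. Necessary and sufficient conditions are given for transience to the left, recurrence and transience to the right, without any moment, ellipticity or regularity assumption. For left-transient environments the criterion is turned into an explicit integral test, under a condition whose constant cannot be lowered. This test covers every cookie distribution under the hypotheses of Bauernschubert's theorem. It also shows that Zerner's series criterion fails if either its boundedness or its regularity assumption is dropped.
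\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=(p_x,M_x)_{x\in\Z}$ be a random element of $((0,1)\times\N_0)^{\Z}$ with law $\PP$ and expectation $\EE$. We think of $M_x$ as a number of cookies at $x$. Given $\omega$, let $(S_n)_{n\geq0}$ be the nearest-neighbour walk which starts at $z$ and satisfies
\[
P_{z,\omega}[S_{n+1}=S_n+1\mid S_0,\dots,S_n]=
\begin{cases}
1&\text{if }\#\{m\leq n: S_m=S_n\}\leq M_{S_n},\\
p_{S_n}&\text{otherwise.}
\end{cases}
\]
The annealed law is $P_z[\cdot]:=\EE[P_{z,\omega}[\cdot]]$. This \emph{excited random walk in a random environment} (ERWRE) was introduced in \cite{Bau13}. We call it \emph{recurrent} if $P_0$-a.s.\ it visits every site infinitely often. The following is assumed throughout.

\begin{assumptionletter}\label{as:A}
The family $\{p_x,M_x: x\in\Z\}$ is independent, and each of the sequences $(p_x)_{x\in\Z}$ and $(M_x)_{x\in\Z}$ is identically distributed. Moreover, $0<\PP[M_0=0]<1$ and $\PP[p_0=1/2]<1$.
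\end{assumptionletter}

The excluded cases are understood. If $\PP[M_0=0]=0$, the walk only steps to the right. If $\PP[M_0=0]=1$, it is the ordinary random walk in a random environment (RWRE) of Solomon \cite{Sol75}. The case $p_0=1/2$ a.s.\ is covered by \cite[Theorem 12]{Zer05}. We write
\begin{gather*}
\rho_x:=\frac{1-p_x}{p_x},\qquad \xi:=\log\rho_0,\qquad V_n:=\sum_{k=1}^n\log\rho_k,\\
F(t):=\PP[M_0\leq e^t],\qquad \bF:=1-F,
\end{gather*}
and $\lambda:=\EE[\xi]$ if $\xi$ is integrable. For $\lambda>0$ the environment pushes the walker to the left and thus competes with the cookies. Two results on this competition are known, see \cite[Theorem 1.1]{Bau13} and \cite[Section 4]{Zer18}.

\begin{theoremB}
Let $\EE[|\xi|]<\infty$, $\lambda>0$ and $\EE[p_0^{-1}]<\infty$. If $\EE[(\log M_0)_+]<\infty$, then $S_n\to-\infty$ $P_0$-a.s. Otherwise the walk is recurrent if $\limsup_{t\to\infty}t\bF(t)<\lambda$, and $S_n\to+\infty$ $P_0$-a.s.\ if $\liminf_{t\to\infty}t\bF(t)>\lambda$.
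\end{theoremB}

\begin{theoremZ}
Let $\xi$ be bounded and $\lambda>0$. Assume that $t^{\beta}\bF(t)\to0$ for some $\beta\in(2/3,1)$ or that $\liminf_{t\to\infty}t\bF(t)>\lambda$. Then $S_n\to+\infty$ $P_0$-a.s.\ if and only if
\begin{equation}\label{eq:Zerner}
\sum_{n\geq0}\prod_{k=0}^nF(\lambda k)<\infty.
\end{equation}
\end{theoremZ}

The first theorem leaves a gap between its two tail conditions. The second restricts both the environment and the cookies. Our first goal is a criterion that needs nothing beyond Assumption \ref{as:A}. It is obtained by replacing $\lambda k$ in \eqref{eq:Zerner} by $V_k$ and averaging. Put
\[
a_n:=\PP\big[M_k\leq\rho_1\cdots\rho_{k-1}\text{ for all }1\leq k\leq n\big]=\EE\bigg[\prod_{k=0}^{n-1}F(V_k)\bigg].
\]

\begin{theorem}\label{th:general}
Let Assumption \ref{as:A} hold.
\begin{itemize}
\item[(i)] If $\lim_na_n>0$, then $\lim_nS_n=-\infty$ $P_0$-a.s.
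\item[(ii)] If $\lim_na_n=0$ and $\sum_na_n=\infty$, then the walk is recurrent.
\item[(iii)] If $\sum_na_n<\infty$, then $\lim_nS_n=+\infty$ $P_0$-a.s.
\end{itemize}
\end{theorem}

Our second goal is to evaluate this criterion in closed form for left-transient environments.

\begin{assumptionletter}\label{as:B}
$\EE[|\xi|]<\infty$, $\lambda>0$, and for some $c>1/\lambda$,
\begin{equation}\label{eq:B}
\int_0^\infty\PP[\xi>t]\,e^{c\,t\bF(t)}\,dt<\infty.
\end{equation}
\end{assumptionletter}

Condition \eqref{eq:B} holds for \emph{every} cookie distribution if $\EE[\rho_0^{\varepsilon}]<\infty$ for some $\varepsilon>0$. In particular it holds under the hypotheses of either theorem quoted above. It also holds for \emph{every} integrable $\xi$ if $t\bF(t)$ is bounded on $[0,\infty)$.

Fix $t_0>0$ such that $m(t):=\EE[\xi;|\xi|\leq t]>0$ for all $t\geq t_0$. For $t\geq t_0$ let $\theta(t)$ be the unique solution $\theta\geq0$ of
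\begin{equation}\label{eq:theta}
F(t)\cdot\EE\big[\rho_0^{\theta};\,|\log\rho_0|\leq t\big]=1,
\end{equation}
and let $\theta(t):=\theta(t_0)$ for $t<t_0$. Define
\[
h(x):=\int_x^\infty\exp\Big(-\int_x^y\theta(t)\,dt\Big)\,dy\in(0,\infty].
\]

\begin{theorem}\label{th:explicit}
Let Assumptions \ref{as:A} and \ref{as:B} hold.
\begin{itemize}
\item[(i)] If $\EE[(\log M_0)_+]<\infty$, then $\lim_nS_n=-\infty$ $P_0$-a.s.
\item[(ii)] If $\EE[(\log M_0)_+]=\infty$ and $\EE[h(\xi_+)]=\infty$, then the walk is recurrent.
\item[(iii)] If $\EE[h(\xi_+)]<\infty$, then $\lim_nS_n=+\infty$ $P_0$-a.s.
\end{itemize}
If $\EE[\rho_0^\varepsilon]<\infty$ for some $\varepsilon>0$, for instance if $\EE[p_0^{-1}]<\infty$, then $\EE[h(\xi_+)]$ may be replaced by $h(0)$.
\end{theorem}

Thus no gap remains under the hypotheses of \cite{Bau13}. The next result shows that the constant $1/\lambda$ in Assumption \ref{as:B} cannot be lowered. It also shows that the exponent $2/3$ in Zerner's theorem can be replaced by $1/2$, but by no smaller number.

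\begin{proposition}\label{pr:sharp}\leavevmode
\begin{itemize}
\item[(i)] For every $\kappa\in(0,1)$ there is a model with $0<\lambda<\infty$ in which \eqref{eq:B} holds for $c=\kappa/\lambda$ and $\EE[h(\xi_+)]=\infty$, but $S_n\to+\infty$ $P_0$-a.s.
\item[(ii)] Let $\xi$ be bounded and $\lambda>0$. If $\int_0^\infty\bF(t)^2dt<\infty$, then $S_n\to+\infty$ $P_0$-a.s.\ if and only if \eqref{eq:Zerner} holds. On the other hand, if $\xi$ is not constant, there is a cookie distribution with $\bF(t)=o(t^{-1/2})$ for which \eqref{eq:Zerner} holds and the walk is recurrent.
\end{itemize}
\end{proposition}

Example \ref{ex:boundary} shows that \eqref{eq:Zerner} can also give the wrong answer for regularly varying $\bF$ if $\xi$ is unbounded. Outside Assumption \ref{as:B} we have no general closed form, and Theorem \ref{th:general} has to be applied directly. We do this for recurrent environments.

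\begin{corollary}\label{cor:critical}
Let Assumption \ref{as:A} hold, $\EE[\xi]=0$ and $\sigma^2:=\EE[\xi^2]<\infty$. If $\limsup_{t\to\infty}t^2\bF(t)<\sigma^2$, then the walk is recurrent. If $\liminf_{t\to\infty}t^2\bF(t)>\sigma^2$, then $S_n\to+\infty$ $P_0$-a.s.
\end{corollary}

For such environments, \cite{Bau14} proves recurrence if $\EE[(\log M_0)_+^{2+\varepsilon}]<\infty$ and transience if $\liminf_tt^{2-\varepsilon}\bF(t)>0$. That paper needs higher moments of $\xi$, but allows $p_x$ and $M_x$ to be dependent, which we do not.

Series like \eqref{eq:Zerner} go back to Kesten's appendix to \cite{Lam70} and to Kellerer \cite{Kel06}. For the closely related contractive random difference equations, Alsmeyer, Buraczewski and Iksanov \cite{ABI17} proved the analogue of Bauernschubert's criteria without additional moment assumptions, leaving the same gap. Critical random difference equations are treated by Alsmeyer and Iksanov \cite{AI23}, whose criteria are on the same scale as Corollary \ref{cor:critical}. (For symmetric continuous $\xi$, the threshold stated in the arXiv version of \cite{AI23} corresponds to $\sigma^2/2$ and so differs from ours. We do not use that result.)

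As in \cite{KKS75,KZ08,Bau13}, excursions of the walk are encoded by a branching process. The time reversal of its environment and the outline of Sections \ref{sec:right}--\ref{sec:ERWRE} are taken from \cite{Bau13}. The new part is the analysis of the branching process. We compare its Green function with the expected lifetime of the walk $(V_n)$ killed at rate $\bF$, and estimate this lifetime by an exponential change of measure that depends on the position.

The paper is organized as follows. Section \ref{sec:BP} contains the criteria for the branching process. Sections \ref{sec:right} and \ref{sec:left} treat the walk on the positive and on the negative integers. In Section \ref{sec:ERWRE} the results stated above are proven and an example is given. The letter $C$ denotes finite constants that may change from line to line, and $I_k:=(k-1,k]$ for $k\in\Z$.

\section{Transience and recurrence of branching processes in a random environment with immigration}\label{sec:BP}

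Given $\omega$, let $\zeta_i^{(k)}$, $i,k\in\N$, be independent, with $\zeta^{(k)}_i$ equal to $j\in\N_0$ with probability $p_k^j(1-p_k)$. Define
\begin{equation}\label{eq:Z}
Z_k:=\zeta_1^{(k)}+\dots+\zeta^{(k)}_{Z_{k-1}}+M_k,\qquad k\geq1.
\end{equation}
Under the annealed law $(Z_k)_{k\geq0}$ is a Markov chain on $\N_0$. It can move in one step from any positive state to any state, and from $0$ to a positive state. So it is irreducible.

\begin{theorem}\label{th:BP}
Under Assumption \ref{as:A}, $(Z_k)_{k\geq0}$ is transient if and only if $\sum_na_n<\infty$.
\end{theorem}

Both this theorem and its explicit version rest on the following process.

\begin{Definition}
Let $\PP[\xi>0]>0$. A function $\varphi:\R\to(0,1]$ is \emph{admissible} if it is nondecreasing and $0<\varphi(-\infty)<1$. A \emph{$\varphi$-particle} at $x$ dies with probability $1-\varphi(x)$ and otherwise jumps by an independent copy of $\xi$. Its transition operator, Green operator and expected lifetime are
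\begin{gather*}
K_\varphi g(x):=\varphi(x)\EE[g(x+\xi)],\qquad G_\varphi:=\sum_{n\geq0}K_\varphi^n,\\
H_\varphi(x):=G_\varphi1(x)=\sum_{n\geq0}\EE\bigg[\prod_{k=0}^{n-1}\varphi(x+V_k)\bigg].
\end{gather*}
\end{Definition}

Note that $F$ is admissible and $H_F(0)=1+\sum_{n\geq1}a_n$. The function $H_\varphi$ is nondecreasing and satisfies $H_\varphi=1+K_\varphi H_\varphi$. Choose $N$ with $\PP[V_N\geq1]>0$. Since $H_\varphi\geq K_\varphi^NH_\varphi$, we get
\begin{equation}\label{eq:Harnack}
H_\varphi(x+1)\leq CH_\varphi(x)\quad\text{and}\quad\EE[H_\varphi(x+\xi)]\leq CH_\varphi(x)\qquad\text{for all }x\in\R.
\end{equation}
In particular $H_\varphi$ is finite either everywhere or nowhere.

\begin{theorem}\label{th:lifetime}
Let $F$ be any admissible function with $F(\infty)=1$ for which Assumption \ref{as:B} holds, and define $\theta$ and $h$ from it as above. Then $H_F<\infty$ if and only if $\EE[h(\xi_+)]<\infty$.
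\end{theorem}

\subsection{Stability of the lifetime}
In this subsection we only assume $\PP[\xi>0]>0$. For $\ell\geq0$ let $H_\varphi^{\ell}$ be the expected lifetime of a $\varphi$-particle which is also removed when it enters $(-\infty,\ell]$. This function is nondecreasing and vanishes on $(-\infty,\ell]$. By iteration, every $W\geq0$ with $W\geq1+K_\varphi W$ on $(\ell,\infty)$ satisfies $H^\ell_\varphi\leq W$.

\begin{lemma}\label{lem:local}
If $\varphi$ is admissible and $\EE[H_\varphi^{\ell}(\ell+\xi)]<\infty$ for some $\ell\geq0$, then $H_\varphi<\infty$.
\end{lemma}

\begin{proof}
Start the particle at $0$ and let $N$ be the number of its visits to $(-\infty,\ell]$. If $\xi\geq0$ a.s., then $N$ has finite mean, because the renewal function is finite. If $\PP[\xi<0]>0$, then a particle in $(-\infty,\ell]$ dies within a fixed number of steps with probability bounded away from $0$, because $\varphi(-\infty)<1$. Again $N$ has finite mean. Each of these visits is followed by a stay in $(\ell,\infty)$ of expected length at most $\EE[H_\varphi^{\ell}(\ell+\xi)]$.
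\end{proof}

\begin{lemma}\label{lem:Green}
For admissible $\varphi$ we have $G_\varphi\one_{I_k}(x)\leq C(1-\varphi(k))^{-1/2}$ for all $x\in\R$ and $k\in\Z$.
\end{lemma}

\begin{proof}
We may assume $q:=1-\varphi(k)>0$ and, by the strong Markov property, $x\in I_k$. We use the classical device of cyclic shifts. Fix $n\geq1$, put $B_j:=V_j-jV_n/n$ and $N:=\#\{0\leq j<n:B_j\leq0\}$. If $x+V_n\in I_k$ and $B_j\leq 0$, then $x+V_j\leq k$. Hence
\[
K_\varphi^n\one_{I_k}(x)\leq\EE\big[(1-q)^N;\,x+V_n\in I_k\big].
\]
A cyclic shift of the $n$ increments by $i$ places preserves their law and $V_n$, and turns $N$ into $\#\{0\leq j<n:B_j\leq B_i\}$. This number is at least $r$ if $B_i$ is the $r$-th smallest of $B_0,\dots,B_{n-1}$. Averaging over $i$ gives
\[
K_\varphi^n\one_{I_k}(x)\leq\frac1n\sum_{r=1}^n(1-q)^r\,\PP[|V_n|\leq1]\leq\min\Big\{1,\frac1{nq}\Big\}\,\PP[|V_n|\leq1].
\]
Now $\PP[|V_n|\leq1]\leq Cn^{-1/2}$. For nonconstant $\xi$ this is the Kolmogorov--Rogozin inequality \cite[Chapter 2]{Pet95}, and for constant $\xi>0$ it is obvious. Summation over $n$ yields the claim.
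\end{proof}

The next lemma is a perturbation argument of Khas'minskii type. We use the convention $0/0=0$.

\begin{lemma}\label{lem:perturb}
Let $\varphi$ be admissible with $H_\varphi<\infty$, and let $\varepsilon_k\geq0$ satisfy $\sum_{k\geq0}\varepsilon_k/\sqrt{1-\varphi(k)}<\infty$. Then there are $\ell\in\N$ and a measurable function $W$ with $H_\varphi\leq W\leq2H_\varphi$ such that
\[
W(x)=1+\big(\varphi(x)+\varepsilon_{\lceil x\rceil}\big)\EE[W(x+\xi)]\qquad\text{for all }x>\ell.
\]
\end{lemma}

\begin{proof}
We omit the index $\varphi$. Let $\pi_k(x)$ be the probability that the particle started at $x$ visits $I_k$. The strong Markov property gives $H(x)\geq\pi_k(x)H(k-1)$. By Lemma \ref{lem:Green} and \eqref{eq:Harnack},
\[
G(\one_{I_k}H)(x)\leq\frac{C\pi_k(x)H(k)}{\sqrt{1-\varphi(k)}}\leq\frac{CH(x)}{\sqrt{1-\varphi(k)}}.
\]
Put $Dg(x):=\one_{\{x>\ell\}}\varepsilon_{\lceil x\rceil}\EE[g(x+\xi)]$. By \eqref{eq:Harnack}, $DH\leq C\sum_{k>\ell}\varepsilon_k\one_{I_k}H$. So $GDH\leq H/2$ if $\ell$ is large. Then $W:=\sum_{j\geq0}(GD)^jH$ lies between $H$ and $2H$. It satisfies $W=G(1+DW)$, and therefore $W=1+DW+KW$.
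\end{proof}

\begin{lemma}\label{lem:compare}
Let $\varphi_1,\varphi_2$ be admissible and $H_{\varphi_1}<\infty$. If
\[
\sum_{k\geq0}\frac{(\varphi_2(k)-\varphi_1(k))_+}{\sqrt{1-\varphi_1(k)}}<\infty,
\]
then $H_{\varphi_2}<\infty$.
\end{lemma}

\begin{proof}
Let $\varphi(x):=\varphi_1(\lceil x\rceil)$. Then $H_\varphi(x)\leq H_{\varphi_1}(x+1)<\infty$. Apply Lemma \ref{lem:perturb} with $\varepsilon_k:=(\varphi_2(k)-\varphi_1(k))_+$. Since $\varphi_2(x)\leq\varphi(x)+\varepsilon_{\lceil x\rceil}$, we obtain $H^\ell_{\varphi_2}\leq W\leq2H_\varphi$. The claim follows from \eqref{eq:Harnack} and Lemma \ref{lem:local}.
\end{proof}

\subsection{Proof of Theorem \ref{th:BP}}
The generating function $f_k(s)=(1-p_k)/(1-p_ks)$ of $\zeta_1^{(k)}$ satisfies
\begin{equation}\label{eq:pgf}
f_k(1-1/r)=1-1/(1+\rho_kr)\qquad\text{for }r\geq1.
\end{equation}

Suppose first that $\xi\leq0$ a.s., so that $\PP[\xi<0]>0$. Then $V_k<0$ from a geometric time on, and $F=\PP[M_0=0]<1$ on $(-\infty,0)$. Hence $\sum_na_n<\infty$. By \eqref{eq:pgf}, the progeny of one ancestor survives forever with quenched probability $(\sum_{k\geq0}\rho_1\cdots\rho_k)^{-1}$. This is a.s.\ positive since $\EE[\rho_0]<1$. So $(Z_k)$ is transient.

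From now on let $\PP[\xi>0]>0$. Let $u_n$ be the annealed probability that $Z_n=0$, given $Z_0=0$. The chain is transient if and only if $\sum_nu_n<\infty$. Put
\begin{equation}\label{eq:R}
R_0:=1,\qquad R_k:=1+\rho_kR_{k-1}.
\end{equation}
Given $\omega$, the event $\{Z_n=0\}$ has probability $\prod_{k=1}^n(f_{k+1}\circ\dots\circ f_n(0))^{M_k}$, where $0^0=1$. Reversing the order of the first $n$ sites and using \eqref{eq:pgf}, we find
\begin{equation}\label{eq:un}
u_n=\EE\bigg[\prod_{k=1}^n\Big(1-\frac1{R_{k-1}}\Big)^{M_k}\bigg]=\PP[M_0=0]\;\EE\bigg[\prod_{k=1}^{n-1}\tF(Y_k)\bigg],
\end{equation}
where
\[
Y_k:=\log(R_k-1),\qquad\tF(y):=\EE\big[(1+e^{-y})^{-M_0}\big].
\]
The function $\tF$ is admissible and smaller than $1$. The sequence $(Y_k)_{k\geq1}$ is a Markov chain with $Y_1=\log\rho_1$ and $Y_{k+1}=\log(1+e^{Y_k})+\log\rho_{k+1}$.

\medskip
\emph{Step 1: $\sum_nu_n<\infty$ if and only if $H_{\tF}<\infty$.}
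The ``only if'' part follows from \eqref{eq:un} and $Y_k\geq V_k$.

Conversely, let $H:=H_{\tF}<\infty$. For $k\geq0$ we have $1-\tF(k)\geq\PP[M_0\geq1]/(1+e^k)$. So Lemma \ref{lem:perturb} applies with $\varepsilon_k=e^{-2k/3}$. We smooth the resulting function by setting $\overline W(y):=\int_y^{y+1}W(z)\,dz$. Then $H(y)\leq\overline W(y)\leq2H(y+1)$ and
\[
\overline W(y)\geq1+\big(\tF(y)+e^{-2(y+2)/3}\big)\EE[\overline W(y+\xi)]\qquad\text{for }y>\ell.
\]
For all $y\in\R$ and $s\in[0,1]$, \eqref{eq:Harnack} gives
\[
\overline W(y+s)\leq\overline W(y)+2sH(y+2)\leq(1+Cs)\overline W(y).
\]
Since $0\leq\log(1+e^y)-y\leq e^{-y}$, there is $\ell'\geq\ell$ such that for $y>\ell'$,
\[
\tF(y)\,\EE\big[\overline W(\log(1+e^y)+\xi)\big]\leq\big(\tF(y)+Ce^{-y}\big)\EE[\overline W(y+\xi)]\leq\overline W(y)-1.
\]
Now kill the chain $(Y_k)$ at $y$ with probability $1-\tF(y)$. By the last display, a stay in $(\ell',\infty)$ which starts at $y$ has expected length at most $\overline W(y)$. Every such stay starts at time $1$ or directly after a visit to $(-\infty,\ell']$. So its expected length is at most $2\EE[H(\ell'+2+\xi)]<\infty$. The expected number of visits to $(-\infty,\ell']$ is at most $1/(1-\tF(\ell'))$. Therefore the killed chain has finite expected lifetime, which by \eqref{eq:un} means $\sum_nu_n<\infty$.

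\medskip
\emph{Step 2: $H_{\tF}<\infty$ if and only if $H_F<\infty$.}
We apply Lemma \ref{lem:compare} in both directions. Every nonincreasing sequence $(b_k)$ in $[0,1]$ satisfies
\begin{equation}\label{eq:telescope}
\sum_{k\geq0}\frac{b_k-b_{k+1}}{\sqrt{b_k}}\leq2\sum_{k\geq0}\big(\sqrt{b_k}-\sqrt{b_{k+1}}\big)\leq2.
\end{equation}
By Bernoulli's inequality,
\[
1-M_0e^{-k}\leq(1+e^{-k})^{-M_0}\leq(1+M_0e^{-k})^{-1}.
\]
With $r_k:=\EE[\min\{1,M_0e^{-k}\}]$ this yields $1-\tF(k)\geq r_k/2$ and
\[
F(k)-\tF(k)\leq\EE[M_0e^{-k};M_0\leq e^k]\leq2(r_k-r_{k+1}).
\]
By \eqref{eq:telescope}, Lemma \ref{lem:compare} applies to $(\varphi_1,\varphi_2)=(\tF,F)$. Similarly,
\[
\tF(k)-F(k)\leq\EE[e^k/M_0;M_0>e^k]\leq\sum_{j\geq0}e^{-j}\big(\bF(k+j)-\bF(k+j+1)\big).
\]
Since $\bF(k)\geq\bF(k+j)$, \eqref{eq:telescope} shows that the lemma also applies to $(\varphi_1,\varphi_2)=(F,\tF)$. \qed

\subsection{Proof of Theorem \ref{th:lifetime}}
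We write $K=K_F$ and $H=H_F$. The left-hand side of \eqref{eq:theta} is convex in $\theta$. At $\theta=0$ it is at most $1$ and has positive derivative. It is also nondecreasing in $t$. Hence $\theta(\cdot)$ is well defined and nonincreasing, and
\[
\Theta(x):=\int_0^x\theta(t)\,dt
\]
is concave. The function $h$ is nondecreasing and $e^{-\Theta}h$ is nonincreasing. From $e^u\geq1+u$ we obtain
\begin{equation}\label{eq:thetabound}
\theta(t)m(t)\leq\frac{\bF(t)}{F(t)}+\PP[|\xi|>t]\qquad\text{for }t\geq t_0.
\end{equation}
In particular $\theta(t)\to0$. Fix $\gamma>1$ with $c/\gamma^2>1/\lambda$ and put, for $x\geq0$,
\[
w(x):=\sup_{0\leq t\leq x}te^{t\theta(t)},\qquad w_\gamma(x):=\sup_{0\leq t\leq x}te^{\gamma t\theta(t)}.
\]
Since $t\,\PP[|\xi|>t]\to0$, \eqref{eq:thetabound} gives $\gamma t\theta(t)\leq(c/\gamma)t\bF(t)+C$ for $t\geq0$. Hence $te^{\gamma t\theta(t)}\leq C\int_{t/\gamma}^te^{cs\bF(s)}ds$, and \eqref{eq:B} implies
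\begin{equation}\label{eq:wmoment}
\EE[w_\gamma(\xi_+)]\leq C\int_0^\infty\PP[\xi>s]\,e^{cs\bF(s)}ds<\infty.
\end{equation}

\medskip
\emph{Step 1: If $H<\infty$, then $\EE[h(\xi_+)]<\infty$.}
Choose $t_1\geq t_0$ with $\EE[\xi;\xi\leq t_1]>0$. By \eqref{eq:theta},
\[
Q_z(dy):=F(z)e^{\theta(z)y}\one_{\{|y|\leq z\}}\PP[\xi\in dy]
\]
is a probability measure for $z\geq t_1$. Set $Q_z:=Q_{t_1}$ for $z<t_1$. Let $(X_n)$ be the Markov chain whose step from $z$ has law $Q_z$, and denote expectations for it by $\widehat E_x$.

Each $Q_z$ stochastically dominates the law of $\xi$ given $\xi\leq t_1$, which has positive mean. Moreover $Q_z((y,\infty))\leq\EE[e^{\xi\theta(\xi)};\xi>y]$ for $y\geq0$, and this bound is integrable in $y$ by \eqref{eq:wmoment}. By the quantile coupling, each step of $(X_n)$ lies between the corresponding steps of two random walks $(V_n^-)$ and $(V_n^+)$, started at $0$, with finite positive means. Choose $N$ such that $V_n^->1$ for all $n\geq N$ with probability at least $1/2$. The strong Markov property then shows that the expected number of visits of $(X_n)$ to any $I_k$ is at most $2N$.

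By concavity,
\[
0\leq d(z,y):=\theta(z)y-\Theta(z+y)+\Theta(z)\leq(\theta(z)-\theta(z+y))\,y.
\]
Therefore, for $z\geq t_1$,
\[
\int\big(1-e^{-d(z,y)}\big)Q_z(dy)\leq\delta(z):=\EE\big[e^{\theta(z)\xi}-e^{\theta(z+\xi)\xi};\,|\xi|\leq z\big].
\]
Fix $y$. On $[y_+,\infty)$ the function $z\mapsto e^{\theta(z)y}$ is monotone with values in $[0,e^{y_+\theta(y)}]$. If $z\in I_k$ and $z\geq|y|$, then $z$ and $z+y$ both lie in $[k-1-y_-,k+y_+]\cap[y_+,\infty)$. As $k$ varies, these intervals can be split into at most $|y|+2$ families of nonoverlapping intervals. Thus, by \eqref{eq:wmoment},
\[
\sum_{k\geq1}\sup_{I_k}\delta\leq\EE\big[(|\xi|+2)e^{\xi_+\theta(\xi)}\big]<\infty.
\]
Choose an integer $\ell\geq t_1$ with $2N\sum_{k>\ell}\sup_{I_k}\delta\leq1/4$. Let $\nu:=\inf\{n:X_n\leq\ell\}$ and $A:=\sum_{k<\nu}d(X_k,X_{k+1}-X_k)$. Since $1-e^{-A}$ is at most the sum of the terms $1-e^{-d}$, we have $\widehat E_x[1-e^{-A}]\leq1/4$.

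By the law of large numbers there is $b>0$ such that
\[
\mathcal E:=\{-b<V_n^-\text{ and }V_n^+\leq bn\text{ for all }n\}
\]
has probability at least $3/4$. Let $x\geq\ell+b$. On $\mathcal E$ we have $\nu=\infty$ and $X_n\leq x+bn$. Undoing the change of measure gives
\begin{align*}
K^n1(x)&\geq\widehat E_x\Big[\exp\Big(-\sum_{k<n}\theta(X_k)(X_{k+1}-X_k)\Big);\,\nu>n\Big]\\
&\geq\widehat E_x\big[e^{\Theta(x)-\Theta(X_n)-A};\,\mathcal E\big]\geq\tfrac12e^{\Theta(x)-\Theta(x+bn)}.
\end{align*}
Summing over $n$ yields $H(x)\geq h(x)/(2b)$. By monotonicity and \eqref{eq:Harnack}, $h\leq CH$ on $[0,\infty)$. Hence $\EE[h(\xi_+)]\leq CH(0)<\infty$.

\medskip
For the converse let $\EE[h(\xi_+)]<\infty$. Then $h$ is finite and $\theta$ is strictly positive. For $x,z\geq0$ put
\[
W(x):=h(x)+w(x),\qquad\Gamma(x,z):=\min\{1,e^{\Theta(x)-\Theta(z)}\}.
\]
The function $W$ is nondecreasing, and for $0\leq z\leq y$,
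\begin{equation}\label{eq:growth}
h(y+z)\leq e^{z\theta(y)}h(y),\qquad w(y+z)\leq\max\{w(y),2ye^{(y+z)\theta(y)}\}.
\end{equation}
In particular,
\begin{equation}\label{eq:growthW}
W(y+z)\leq2e^{z\theta(y)}W(y)\qquad\text{for }0\leq z\leq y.
\end{equation}

\medskip
\emph{Step 2: For all $x,y\geq0$,}
\begin{equation}\label{eq:key}
\int_0^y\Gamma(x,z)W(y+z)\,dz\leq CW(x)\big(h(y)+w_\gamma(y)\big).
\end{equation}
Write $\vartheta:=\theta(y)$ and $s:=\min\{x,y\}$. By \eqref{eq:growthW} and $\vartheta\leq\theta(s)$, the integral over $[0,s]$ is at most $2se^{s\vartheta}W(y)\leq2w(x)W(y)$. It remains to treat the range $[x,y]$ when $x<y$.

The function $\chi(z):=e^{\Theta(x)-\Theta(z)+z\vartheta}$ is nonincreasing on $[x,y]$. We claim that
\begin{equation}\label{eq:chi}
\int_x^{\min\{x+1/\vartheta,\,y\}}\chi(z)\,dz\leq e^2W(x).
\end{equation}
If $x\vartheta\leq1$, then $z\vartheta\leq2$ in this integral, and it is at most $e^2h(x)$. If $x\vartheta>1$, it is at most $\chi(x)/\vartheta\leq xe^{x\vartheta}\leq w(x)$.

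By monotonicity, \eqref{eq:chi} gives $\int_x^y\chi\leq e^2(1+y\vartheta)W(x)$. So by \eqref{eq:growth},
\[
\int_x^y\Gamma(x,z)w(y+z)\,dz\leq w(y)h(x)+2e^2ye^{y\vartheta}(1+y\vartheta)W(x)\leq CW(x)w_\gamma(y).
\]
To deal with $h$, choose $z_*\in[x,y]$ such that $\theta>\gamma\vartheta$ on $[x,z_*)$ and $\theta\leq\gamma\vartheta$ on $(z_*,y]$. On $[x,z_*]$ the function $\chi$ decreases at least by the factor $e^{1-\gamma}$ over every interval of length $1/\vartheta$. Hence \eqref{eq:growth} and \eqref{eq:chi} yield
\[
\int_x^{z_*}\Gamma(x,z)h(y+z)\,dz\leq h(y)\int_x^{z_*}\chi(z)\,dz\leq CW(x)h(y).
\]
For $z\in(z_*,y]$ we use that $e^{-\Theta}h$ is nonincreasing to get
\[
\Gamma(x,z)h(y+z)\leq e^{\Theta(y+z)-\Theta(z)}h(x)\leq e^{\gamma y\vartheta}h(x).
\]
This range contributes at most $w_\gamma(y)h(x)$, and \eqref{eq:key} is proven.

\medskip
\emph{Step 3: If $\EE[h(\xi_+)]<\infty$, then $H<\infty$.}
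Let $\ell\geq\max\{t_0,2\}$ be an integer. The constants below do not depend on $\ell$. On $(\ell,\infty)$ we split the transition operator into moderate and large jumps:
\begin{align*}
K_0g(x)&:=F(x)\EE[g(x+\xi);\,\ell-x<\xi\leq x],\\
Jg(x)&:=F(x)\EE[g(x+\xi);\,\xi>x].
\end{align*}
Let $G_0:=\sum_nK_0^n$. Concavity and \eqref{eq:theta} give $K_0e^\Theta\leq e^\Theta$. By optional stopping, a particle which moves according to $K_0$ from $x$ visits $I_k$ with probability at most $e^{\Theta(x)-\Theta(k-1)}$. As in Step 1, the expected number of visits of $(x+V_n)$ to $I_k$ is bounded uniformly in $x$ and $k$. Thus
\[
G_0\one_{I_k}(x)\leq C\,\Gamma(x,k)\qquad\text{for }x,k>\ell.
\]
Since $\Gamma(x,\cdot)$ is nonincreasing, this implies
\[
G_01(x)\leq C\int_0^\infty\Gamma(x,z)\,dz=C(x+h(x))\leq CW(x).
\]
For $z\in I_{k-1}$ and $y>\ell$ we have $\Gamma(x,k)W(y+k)\leq C\,\Gamma(x,z)W(y+z)$ by \eqref{eq:growthW}. Together with \eqref{eq:key} we obtain
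\begin{align*}
G_0JW(x)&\leq C\,\EE\bigg[\sum_{\ell<k<\xi+1}\Gamma(x,k)W(\xi+k);\,\xi>\ell\bigg]\\
&\leq C\,\EE\bigg[\int_0^\xi\Gamma(x,z)W(\xi+z)\,dz;\,\xi>\ell\bigg]\\
&\leq CW(x)\,\EE[h(\xi)+w_\gamma(\xi);\,\xi>\ell].
\end{align*}
By \eqref{eq:wmoment} we can fix $\ell$ so large that $G_0JW\leq W/2$. Then, on $(\ell,\infty)$,
\[
H_F^\ell=\sum_{n\geq0}(K_0+J)^n1=\sum_{j\geq0}(G_0J)^jG_01\leq CW.
\]
Finally $\EE[W(\ell+\xi_+)]<\infty$ by \eqref{eq:growthW} and \eqref{eq:wmoment}, so Lemma \ref{lem:local} gives $H<\infty$. \qed

\section{The random walk on the positive integers}\label{sec:right}

Let $T_k:=\inf\{n\geq0:S_n=k\}$.

\begin{proposition}\label{pr:right}
Let Assumption \ref{as:A} hold.
\begin{itemize}
\item[(i)] If $\sum_na_n<\infty$, then $P_1[T_0=\infty]>0$.
\item[(ii)] If $\sum_na_n=\infty$, then $P_0[S_n\to+\infty]=0$.
\end{itemize}
\end{proposition}

We use the construction from \cite{KZ08,Bau13}. Every site $k$ carries a list of instructions, the $i$-th of which is followed at the $i$-th visit to $k$. The first $M_k$ instructions read ``right''. The remaining ones are independent and read ``right'' with probability $p_k$ and ``left'' otherwise. For $j\geq1$ let $\Phi_k(j)$ be the number of instructions ``right'' at $k$ before the $j$-th ``left'', and let $\Phi_k(0):=M_k$. The maps $\Phi_k$ are nondecreasing, and $Z_k=\Phi_k(Z_{k-1})$ realizes the process \eqref{eq:Z}.

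\begin{proof}
(i) Start the walk at $1$ and suppose $T_0<\infty$. Let $U_0:=1$, and for $k\geq1$ let $U_k$ be the number of steps from $k$ to $k+1$ before $T_0$. If $U_{k-1}\geq1$, then up to time $T_0$ the walk steps exactly $U_{k-1}$ times from $k$ to the left, and its last step from $k$ is one of these. So $U_k=\Phi_k(U_{k-1})$. Since $U_k=0$ for large $k$, the chain $(Z_k)$ started at $1$ hits $0$.

If this had probability one, the chain would a.s.\ hit $0$ from every positive state, because each of them can be reached from $1$ in one step. The chain would then be recurrent, contradicting Theorem \ref{th:BP}.

(ii) Start the walk at $0$ and suppose $S_n\to+\infty$. For $k\geq0$ let $U_k$ now be the total number of steps from $k$ to $k+1$, so that $1\leq U_k<\infty$. For $k\geq1$ there are $U_{k-1}-1$ steps from $k$ to the left, whence $U_k\leq\Phi_k(U_{k-1})$. By monotonicity, the chain $(Z_k)$ started at $j=U_0$ never hits $0$. By Theorem \ref{th:BP} this has probability zero for each fixed $j$.
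\end{proof}

\section{The random walk on the negative integers}\label{sec:left}

\begin{proposition}\label{pr:left}
Let Assumption \ref{as:A} hold.
\begin{itemize}
\item[(i)] If $\lim_na_n>0$, then $P_{-1}[T_0=\infty]>0$.
\item[(ii)] If $\lim_na_n=0$, then $P_0[S_n\to-\infty]=0$.
\end{itemize}
\end{proposition}

The proof involves the tail event
\[
\mathcal C:=\bigg\{\sum_{k\geq0}(1+M_{k+1})e^{-V_k}<\infty\bigg\}.
\]
The convergence of such series is characterized in \cite{GM00}. The form we need has a short direct proof.

\begin{lemma}\label{lem:perp}
$\PP[\mathcal C]=1$ if $\lim_na_n>0$, and $\PP[\mathcal C]=0$ otherwise.
\end{lemma}

\begin{proof}
Since $F\geq\PP[M_0=0]>0$, we have
\begin{equation}\label{eq:lima}
\lim_na_n>0\quad\Longleftrightarrow\quad\PP\Big[\sum_k\bF(V_k)<\infty\Big]>0.
\end{equation}
If $\PP[\mathcal C]=1$, then a.s.\ $M_{k+1}\leq e^{V_k}$ for large $k$. The second Borel--Cantelli lemma, applied conditionally on $(V_k)$, gives $\sum_k\bF(V_k)<\infty$ a.s.

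Conversely, let $\lim_na_n>0$. By \eqref{eq:lima}, with positive probability $V_k\geq0$ for all large $k$. As $\PP[\xi=0]<1$, the walk $(V_k)$ then drifts to $+\infty$. Its expected number of visits to an interval of length one is therefore uniformly bounded, so
\[
\sup_{t\in\R}\sum_k\EE[e^{-|V_k-t|}]<\infty.
\]
The choice $t=0$ shows $\sum_ke^{-V_k}<\infty$ a.s. Taking $t=\log j$ and averaging over the values $j\geq1$ of $M_0$ shows
\[
\sum_k\EE\big[M_{k+1}e^{-V_k};\,M_{k+1}\leq e^{V_k}\big]<\infty.
\]
Hence $\mathcal C$ occurs a.s.\ on $\{M_{k+1}\leq e^{V_k}\text{ for all }k\}$, an event of probability $\lim_na_n>0$. Kolmogorov's zero-one law completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:left}]
In this proof we write $\rho_k,M_k$ for $\rho_{-k},M_{-k}$, which does not change any distribution. Let $R_k$ be as in \eqref{eq:R}. A first-step analysis shows that the RWRE started at $-k$ hits $0$ before $-k-1$ with probability $1/R_k$.

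At time $T_{-k}$ no cookies are left strictly between $-k$ and $0$, and those at $-k$ are untouched. Each of them sends the walker to $-k+1$. So, given $\omega$ and the past, the walk goes on to hit $-k-1$ before $0$ with probability
\[
b_k:=\Big(1-\frac1{R_{k-1}}\Big)^{M_k}\Big(1-\frac1{R_k}\Big).
\]
With $D_k:=\sum_{j=0}^ke^{-V_j}$ we have $R_k=e^{V_k}D_k$ and $1-1/R_k=D_{k-1}/D_k$. If $D_\infty=\infty$, then $\prod_{k\geq n}b_k=0$ for every $n$. If $D_\infty<\infty$, then $1/R_k$ is comparable to $e^{-V_k}$ and tends to $0$. Hence, for every $n\geq2$, the product $\prod_{k\geq n}b_k$ is positive exactly on $\mathcal C$.

In case (i), Lemma \ref{lem:perp} gives $P_{-1,\omega}[T_0=\infty]\geq\prod_{k\geq1}b_k>0$ a.s.\ on $\{M_1=0\}$. For (ii), note that $S_n\to-\infty$ requires that for some $j\geq2$ the walk reaches $-j$ and never visits $0$ afterwards. The quenched probability of escaping in this way is at most $\prod_{k\geq j}b_k$, which vanishes a.s.\ by Lemma \ref{lem:perp}.
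\end{proof}

\section{Excited random walk in a random environment}\label{sec:ERWRE}

\begin{proof}[Proof of Theorem \ref{th:general}]
A.s.\ every list contains infinitely many instructions of both kinds. So the neighbours of a site that is visited infinitely often are visited infinitely often too. Consequently $\limsup_nS_n$ and $\liminf_nS_n$ belong to $\{\pm\infty\}$ a.s.

Let $(\mathcal F_n)$ be the filtration of the walk, and let $k\geq1$. Before time $T_k$ no site of $[k,\infty)$ has been used. On $\{T_k<\infty\}$ the annealed conditional probability of never returning to $k-1$ is therefore $P_1[T_0=\infty]$, and
\[
P_0[S_n\to+\infty\mid\mathcal F_{T_k}]\geq P_1[T_0=\infty].
\]
If the right-hand side is positive, L\'evy's zero-one law shows that $S_n\to+\infty$ a.s.\ on $\{\limsup_nS_n=+\infty\}$. In the same way, if $P_{-1}[T_0=\infty]>0$, then $S_n\to-\infty$ a.s.\ on $\{\liminf_nS_n=-\infty\}$.

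In case (i), Proposition \ref{pr:right}(ii) gives $\liminf_nS_n=-\infty$ a.s., and then Proposition \ref{pr:left}(i) gives $S_n\to-\infty$ a.s. In case (iii), Proposition \ref{pr:left}(ii) gives $\limsup_nS_n=+\infty$ a.s., and then Proposition \ref{pr:right}(i) gives $S_n\to+\infty$ a.s. In case (ii) both limits have probability zero, so the walk is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
We have $V_k/k\to\lambda$ a.s., and for any $b>0$ the series $\sum_k\bF(bk)$ converges if and only if $\EE[(\log M_0)_+]<\infty$. By \eqref{eq:lima}, this moment condition is equivalent to $\lim_na_n>0$. By Theorem \ref{th:lifetime}, $\sum_na_n<\infty$ is equivalent to $\EE[h(\xi_+)]<\infty$. Now apply Theorem \ref{th:general}. The last assertion follows from $h(0)\leq h(x)\leq e^{\Theta(x)}h(0)$ for $x\geq0$ and $\Theta(x)=o(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
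The walk $(V_k)$ oscillates, so $\lim_na_n=0$ by \eqref{eq:lima}. It remains to decide whether $H_F$ is finite.

If $\liminf_tt^2\bF(t)>\sigma^2$, there are $\delta,\ell>0$ such that
\[
F(x)\EE[(x+\xi)^2]=F(x)(x^2+\sigma^2)\leq x^2-\delta\qquad\text{for }x>\ell.
\]
Hence $H_F^\ell(x)\leq x^2/\delta$, and $H_F<\infty$ by Lemma \ref{lem:local}.

If $\limsup_tt^2\bF(t)<\sigma^2$, choose $\beta\in(1,2)$ such that this upper limit is less than $\sigma^2\beta(\beta-1)/2$, and put $g(x):=x_+^\beta$. By convexity $g(x+\xi)-g(x)-g'(x)\xi\geq0$. Fatou's lemma therefore gives
\[
\liminf_{x\to\infty}x^2\Big(\frac{\EE[g(x+\xi)]}{g(x)}-1\Big)\geq\frac{\sigma^2\beta(\beta-1)}2.
\]
So $K_Fg\geq g$ on $(\ell,\infty)$ for some $\ell>0$. Start an $F$-particle at $x=2\ell$ and let $\tau$ be its lifetime. We stop the particle in $(-\infty,\ell]$ and apply H\"older's inequality and Wald's second identity to get
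\[
x^\beta\leq\ell^\beta+\EE\big[|x+V_n|^\beta;\tau>n\big]\leq\ell^\beta+\big(x^2+\sigma^2\EE[\tau]\big)^{\beta/2}\,\PP[\tau>n]^{1-\beta/2}.
\]
Letting $n\to\infty$ shows that $H_F(x)=\EE[\tau]$ cannot be finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
(i) Fix $\kappa<\beta<\beta'<1$. Let $\psi_1:=1$, and for numbers $t_j\in\{\log2,\log3,\dots\}$ define inductively
\[
y_j:=\tfrac23t_j,\qquad N_j:=\psi_jy_j,\qquad r_j:=e^{-\beta N_j},\qquad\psi_{j+1}:=r_j^{3/2}.
\]
Let $\xi=y_j$ with probability $r_j$, $j\geq1$, and $\xi=1$ otherwise. Let $F=e^{-\psi_1}$ on $(-\infty,t_1)$ and $F=e^{-\psi_{j+1}}$ on $[t_j,t_{j+1})$. This describes a cookie distribution on $\{0,e^{t_1},e^{t_2},\dots\}$.

We choose each $t_j$ large in terms of its predecessors. In this way we can ensure that $y_1>1$, $y_{j+1}>t_j$, $\psi_j$ decreases to $0$, and for all $j$,
\begin{gather*}
\PP[\xi>y_j]\leq r_j^2\leq\tfrac12,\qquad\beta'\lambda e^{\psi_{j+1}y_j}\leq1,\\
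r_j\int_0^{y_j}e^{\kappa t\bF(t)}dt\leq2^{-j},\qquad4(t_j+1)^3e^{-\delta N_j}\leq2^{-j},
\end{gather*}
where $\delta:=\frac12\min\{\beta,\beta'-\beta\}$. The third requirement can be met because $\bF\leq\psi_j$ on $[t_{j-1},y_j]$ and $\kappa<\beta$. It implies \eqref{eq:B} with $c=\kappa/\lambda$, since $\lambda\geq1$.

From \eqref{eq:theta} and $\xi\geq1$ we get, for large $j$,
\[
y_j\theta(y_j)\leq\beta N_j+1,\qquad\theta(t_j)\leq\psi_{j+1}-\log(1-r_j^2)\leq3\psi_{j+1}.
\]
Hence
\[
h(y_j)\geq\frac{e^{-y_j\theta(y_j)/2}}{\theta(t_j)}\geq\frac1{3\sqrt e\,r_j},
\]
and $\EE[h(\xi)]=\infty$.

It remains to show $H_F<\infty$. Let $j\geq2$ and $s:=\beta'\psi_j$. Then
\[
\EE[e^{s\xi};\xi<y_j]\leq1+s\lambda e^{sy_{j-1}}\leq e^{\psi_j}.
\]
We distinguish whether the first $n$ steps contain a step larger than $y_j$, or else at least two, exactly one or no steps of size $y_j$. The exponential Chebyshev inequality in the last two cases gives
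\[
e^{-n\psi_j}\PP[V_n\geq t_j]\leq nr_j^2+n^2r_j^2+nr_je^{-sy_j/2}+e^{-st_j}\leq4n^2e^{-\delta N_j}\psi_{j+1}.
\]
An $F$-particle started at $0$ needs at most $t_j+1$ steps to reach $[t_j,\infty)$, and it survives each of them with probability at most $e^{-\psi_j}$. So it gets there with probability at most $2^{-j}\psi_{j+1}$. Once there, it spends in $[t_j,t_{j+1})$ an expected time of at most $(1-e^{-\psi_{j+1}})^{-1}\leq2/\psi_{j+1}$. Summation over $j$ gives $H_F(0)<\infty$, and Theorem \ref{th:general}(iii) applies.

(ii) Write $F=e^{-\psi}$ and $\Psi(x):=\int_0^x\psi(t)\,dt$. By monotonicity, \eqref{eq:Zerner} is equivalent to $\int_0^\infty e^{-\Psi(x)/\lambda}dx<\infty$. Take $t_0$ larger than the bound on $|\xi|$. Then \eqref{eq:theta} reads $\log\EE[e^{\theta(t)\xi}]=\psi(t)$. Hence $\theta(t)\leq\psi(t)/\lambda$ for $t\geq t_0$, and
\begin{equation}\label{eq:expansion}
\theta(t)=\frac{\psi(t)}\lambda-\frac{\Var(\xi)}{2\lambda^3}\psi(t)^2+O(\psi(t)^3).
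\end{equation}
If $\int_0^\infty\bF^2<\infty$, then $\Theta-\Psi/\lambda$ is bounded on $[0,\infty)$, and the first assertion follows from Theorem \ref{th:explicit}.

Now let $\Var(\xi)>0$. Put $g(t):=(t\log t)^{-1/2}$, fix $s_1>\max\{t_0,3\}$ and let $\psi:=g(s_1)$ on $(-\infty,s_1)$. Given $s_j$, we choose $t_j>s_j$ and set
\[
\psi:=g\text{ on }[s_j,t_j),\qquad\psi:=\psi_j:=2^je^{-\Psi(t_j)/\lambda}\text{ on }[t_j,s_{j+1}),
\]
where $s_{j+1}$ is defined by $g(s_{j+1})=\psi_j$. We take $t_j$ so large that
\[
t_j>s_j+1,\qquad\psi_j<g(t_j),\qquad\Psi(t_j)/\lambda-\Theta(t_j)\geq j.
\]
This is possible because $\Psi(t_j)\geq t_jg(t_j)$, and because of \eqref{eq:expansion} and $\int^\infty g^2=\infty$. The function $\psi$ is nonincreasing and at most $g$ on $[s_1,\infty)$. We obtain
\[
\int_{s_1}^\infty e^{-\Psi(x)/\lambda}dx\leq\int_{s_1}^\infty e^{-xg(x)/\lambda}dx+\sum_{j\geq1}\lambda2^{-j}<\infty,
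\]
whereas for every $j$,
\[
h(0)\geq\int_{t_j}^\infty e^{-\Theta(x)}dx\geq\frac{\lambda e^{-\Theta(t_j)}}{\psi_j}\geq\lambda(e/2)^j.
\]
So $F^\circ:=e^{-\psi}$ satisfies \eqref{eq:Zerner}, and $H_{F^\circ}=\infty$ by Theorem \ref{th:lifetime}.

Finally, define the cookies by $\PP[M_0=0]:=F^\circ(0)$ and $\PP[M_0\leq k]:=F^\circ(\log k)$ for $k\geq1$. Then $F^\circ(x-1)\leq F(x)\leq F^\circ(x)$ for all $x$. Consequently $\bF(t)=o(t^{-1/2})$, \eqref{eq:Zerner} holds and $H_F=\infty$. Since \eqref{eq:Zerner} forces $\EE[(\log M_0)_+]=\infty$, the walk is recurrent.
\end{proof}

\begin{remark}\label{rem:simple}
Let $\EE[|\xi|]<\infty$, $\lambda>0$, and let $t\bF(t)$ be bounded on $[0,\infty)$. Then Theorem \ref{th:explicit} holds with $\theta(t)$ replaced by $\bF(t)/m(t)$ for $t\geq t_0$. Indeed, $t\theta(t)$ is bounded by \eqref{eq:thetabound}, so a Taylor expansion in \eqref{eq:theta} gives
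\[
\theta(t)m(t)=\bF(t)+\PP[|\xi|>t]+O\big(t^{-2}\EE[1+\xi^2;|\xi|\leq t]\big).
\]
The last two terms are integrable at infinity. Hence the replacement changes $h$ only by a factor bounded away from $0$ and $\infty$.
\end{remark}

We close with an example on the boundary $t\bF(t)\to\lambda$, where the tails of the environment become visible.

\begin{example}\label{ex:boundary}
Let $\EE[|\xi|]<\infty$ and $\lambda>0$. Suppose that for some $\alpha\in\R$, $\beta_+,\beta_-\geq0$ and all large $t$,
\[
\bF(t)=\frac\lambda t\Big(1+\frac\alpha{\log t}+O\big((\log t)^{-2}\big)\Big),\qquad\EE[\xi_\pm;\xi_\pm>t]=\frac{\lambda\beta_\pm}{\log t}.
\]
Then $S_n\to+\infty$ $P_0$-a.s.\ if $\beta_+=0$ and $\alpha>1+\beta_-$. In all other cases the walk is recurrent. In contrast, \eqref{eq:Zerner} holds if and only if $\alpha>1$.
\end{example}

\begin{proof}
We have $\EE[(\log M_0)_+]=\infty$ and, with $\eta:=\alpha+\beta_+-\beta_-$,
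\[
\frac{\bF(t)}{m(t)}=\frac1t+\frac\eta{t\log t}+O\Big(\frac1{t(\log t)^2}\Big).
\]
By Remark \ref{rem:simple}, $h(x)$ is comparable for large $x$ to $x(\log x)^\eta\int_x^\infty y^{-1}(\log y)^{-\eta}dy$. This is infinite for $\eta\leq1$ and equals $x\log x/(\eta-1)$ for $\eta>1$. Finally, $\EE[\xi\log\xi;\xi>1]=\int_1^\infty t^{-1}\EE[\xi;\xi>t]\,dt$ is finite if and only if $\beta_+=0$. The claim about the walk follows from Theorem \ref{th:explicit}. The $n$-th term of \eqref{eq:Zerner} is comparable to $n^{-1}(\log n)^{-\alpha}$, which gives the last assertion.
\end{proof}

\end{document}
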